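\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Picard-Fuchs Uniformization by Factorization]{Picard-Fuchs Uniformization by Factorization: A Short Proof of the Modularity Criterion for the Mirror Map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Doran \cite{Dor1} explained the mirror-moonshine phenomenon of Lian and Yau by a criterion for the Picard-Fuchs equation of a family of $M_n$-polarized K3 surfaces to uniformize its base. We give a short, self-contained proof of this criterion and of its analogue for elliptic curves. The relation between the base parameter and the period has the local form $u^r=v^b$, and the mirror map is modular exactly when each of these binomials splits into factors linear in $u$. Neither the theory of characteristic exponents nor the uniformization theory of orbifolds is needed.
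\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The {\em mirror map} of a family of Calabi-Yau manifolds expresses the parameter of the family in terms of a ratio of periods. Its oldest instance is the modular function $\lambda$, which arises in this way from Legendre's elliptic curves. Lian and Yau \cite{LY} found that several pencils of K3 surfaces likewise produce Hauptmoduln, indeed those of monstrous moonshine. Doran then determined which families of $M_n$-polarized K3 surfaces have modular mirror maps \cite[Theorem 5.19]{Dor1}, extending work of Shioda \cite{Shio} and Stiller \cite{Sti} on elliptic surfaces. He treated other polarizations in \cite{Dor2}. In this paper we give a simpler proof of his theorem.

The proof in \cite{Dor1} goes through Fuchsian differential equations. It takes a square root of the Picard-Fuchs equation by a theorem of Fano and Singer \cite{Sin}, and regards this root as the pullback of a uniformizing equation by the {\em generalized functional invariant} $\cH$. It then follows singular points and exponents through the pullback, and applies a test for uniformization in terms of exponents. That test is only a necessary condition in general, so a global argument is also required (Remark \ref{accessory}).

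We study instead the equation
$$\cH(z)=H(w),$$
where $H$ is the Hauptmodul of the moduli space and $w$ lies in the upper half plane $\HH$. The mirror map is one of its roots $z(w)$. In suitable local coordinates the equation reads $u^r=v^b$, where $r$ and $b$ are the local degrees of $\cH$ and $H$. The result is:
\begin{quotation}
The mirror map is modular if and only if $r$ divides $b$ at every point not lying over a cusp.
\end{quotation}
Necessity holds because local degrees multiply. For sufficiency, the local roots $u=\zeta v^{b/r}$ are all holomorphic, so they extend over the simply connected $\HH$. The modular group permutes them, and the stabilizer of the mirror map is the uniformizing group.

Definitions are collected in \S\ref{defs}, and \S\ref{unif} contains the argument just outlined. We apply it to elliptic curves in \S\ref{ell} and to K3 surfaces in \S\ref{K3}, where Doran's theorem appears as Theorem \ref{main}. The genus zero hypothesis is removed in \S\ref{gen}. The analytic tools are the monodromy theorem, Picard's great theorem, and the standard charts on a modular curve. From the moduli theory of K3 surfaces we take only Dolgachev's computation of the monodromy group, which is already needed to state the theorem.

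\begin{remark}
The ingredients are classical, and our contribution is only the shorter route. The splitting of $u^r=v^b$ is the simplest case of Abhyankar's lemma. The closest general result is that a covering of orbifolds lifts to an isomorphism of their universal covers; see Milnor \cite[Lemmas E.1 and E.2]{Mil} and Pakovich \cite[Proposition 3.1]{Pak}. Our continuation argument is of the same kind, but it does not use that result or the existence of a universal cover of the base orbifold. Lemma \ref{rational} is due to Kodaira \cite{Kod} for elliptic curves and is a special case of Borel's extension theorem \cite{Bor}. For K3 surfaces it is \cite[Lemma 5.16]{Dor1}, where Picard's theorem is used in one of two cases. The parametrization of periods in \S\ref{K3} is Dolgachev's \cite{Dol}, and symmetric squares already occur in Peters \cite{Pet}. Comparisons with \cite{Dor1}, and its numbering, refer to the arXiv version.
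\end{remark}

\section{Period maps and the mirror map}
\label{defs}

Here we fix a setting which covers both kinds of family.

\subsection{Period maps and functional invariants}

Let $\Gamma\subset PSL(2,\mathbb{R})$ be a genus zero group commensurable with $PSL(2,\ZZ)$. Let $X=\Gamma\backslash\HH^*\simeq\PP^1$ be its modular curve and $H:\HH\to X$ the projection, that is, a Hauptmodul. Let $C$ be a compact connected Riemann surface and $B\subset C$ the complement of a finite set.

\begin{definition}
A {\em period map} for $\Gamma$ is a nonconstant multivalued holomorphic function $\tau:B\to\HH$ whose branches differ by elements of $\Gamma$. Its {\em functional invariant} is the single-valued function $\cH=H\circ\tau$. The {\em mirror map} is a local inverse of $\tau$.
\end{definition}

To obtain the usual $q$-series, one applies a real M\"obius transformation to $\tau$ so that a parabolic local monodromy becomes $\tau\mapsto\tau+1$, and expands the inverse in $q=e^{2\pi i\tau}$. This only conjugates the groups involved.

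\subsection{The projective normal form}

The {\em projective normal form} of a linear differential equation of order $k$ is obtained by dividing its solutions by a $k$th root of the Wronskian. For a period map $\tau$, with derivatives taken in a local coordinate, the functions
\begin{equation}\label{basis}
y_0=(\tau')^{-1/2},\qquad y_1=\tau\,(\tau')^{-1/2}
\end{equation}
have Wronskian $1$. They therefore solve an equation in projective normal form,
$$\Lambda_\tau:\quad y''=Qy .$$
A M\"obius transformation of $\tau$ preserves the span of $y_0$ and $y_1$, so $Q$ is single-valued. A change of coordinate multiplies $y_0$ and $y_1$ by a common unit. The {\em solution ratios} of $\Lambda_\tau$, meaning the quotients of two independent solutions, are exactly the complex M\"obius transforms of $\tau$.

\begin{definition}
A point of $C$ is an {\em apparent singularity} of $\Lambda_\tau$ if a solution ratio is single-valued and meromorphic there, of local degree at least $2$. (Local degree $1$ gives an ordinary point.)
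\end{definition}

\begin{definition}
The equation $\Lambda_\tau$ {\em orbifold uniformizes} a Zariski open set $V\subset C$ if some solution ratio is the multivalued inverse of a map $z:\HH\to V$ which is the quotient by a Fuchsian group and is branched over finitely many points. The local degrees of $z$ are the {\em weights} of the orbifold, and the points of $C\setminus V$ have weight $\infty$.
\end{definition}

\section{Orbifold uniformization}
\label{unif}

Fix a period map $\tau$. We first describe its functional invariant near each point of $C$, and then deduce the criterion.

\subsection{The local equation}

\begin{lemma}\label{rational}
The function $\cH$ is meromorphic on $C$.
\end{lemma}

\begin{proof}
Let $t$ be a coordinate centered at a point of $C\setminus B$, and let $\gamma\in\Gamma$ be the monodromy of $\tau$ around it. The group $\Gamma'=\Gamma\cap\Gamma(2)$ has finite index in both $\Gamma$ and $\Gamma(2)$, so $\gamma^k\in\Gamma(2)$ for some $k\geq1$. Put $t=s^k$. Then $\lambda(\tau(s^k))$ is single-valued and nonconstant on a punctured disc. It omits $0,1,\infty$, so it is meromorphic at $s=0$ by Picard's theorem.

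Both $H$ and $\lambda$ are meromorphic on the compact curve $\Gamma'\backslash\HH^*$, so $H$ is algebraic over $\CC(\lambda)$. Hence $\cH(s^k)$ is a root of a monic polynomial with coefficients meromorphic at $s=0$. It is therefore bounded by a power of $1/|s|$, and $\cH$ has at worst a pole at $t=0$.
\end{proof}

Let $d$ be the degree of $\cH:C\to X$, and let $r=r(c)$ be its local degree at $c\in C$. Let $C^\circ\subset C$ be the complement of the finitely many points lying over cusps. For $c\in C^\circ$, take any $w_0\in\HH$ with $H(w_0)=\cH(c)$, and let $b=b(c)$ be the order of its stabilizer in $\Gamma$. Thus $b=1$ unless $\cH(c)$ is an elliptic point.

In the coordinate $v=(w-w_0)/(w-\overline{w}_0)$ this stabilizer consists of the rotations $v\mapsto\eta v$ with $\eta^b=1$, and $v^b$ is the standard chart on $X$ at $\cH(c)$ \cite[\S1.5]{Shim}. Choose a coordinate $u$ centered at $c$ such that $\cH$, read in this chart, is $u^r$. For $(z,w)$ near $(c,w_0)$ we then have
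\begin{equation}\label{local}
\cH(z)=H(w)\quad\Longleftrightarrow\quad u^r=v^b .
\end{equation}

\begin{lemma}\label{ratio}
Near $c\in C^\circ$, the function $u^{r/b}$ is a solution ratio of $\Lambda_\tau$. Near $c\notin C^\circ$, so is $\log u$ for a suitable coordinate $u$. Hence the apparent singularities are exactly the points of $C^\circ$ at which $r/b$ is an integer $\geq2$.
\end{lemma}

\begin{proof}
Away from elliptic points $H$ is a Galois covering with group $\Gamma$. So on a small punctured disc about $c$, every lift of $\cH$ to $\HH$ has the form $\gamma\tau$ with $\gamma\in\Gamma$. By \eqref{local}, $v=u^{r/b}$ defines such a lift, and $v$ is a M\"obius function of $w$. At a cusp the standard chart is $e^v$, with $v$ again a M\"obius function of $w$. The local equation is then $u^r=e^v$, and $v=r\log u$ defines a lift.
\end{proof}

In the coordinate $u$, therefore, $\Lambda_\tau$ is Euler's equation $y''=\frac{\theta^2-1}{4u^2}\,y$, with $\theta=r/b$ or $\theta=0$. In particular it is Fuchsian, which we did not have to assume.

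\subsection{The criterion}

\begin{theorem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda_\tau$ orbifold uniformizes a Zariski open subset of $C$.
\item[(b)] The mirror map extends to a holomorphic map $\HH\to C$.
\item[(c)] $r(c)$ divides $b(c)$ for every $c\in C^\circ$.
\item[(d)] $\Lambda_\tau$ has no apparent singularities, and at each point over an elliptic point, $r$ is a multiple or a divisor of $b$.
\end{enumerate}
When they hold, the mirror map induces an isomorphism $\Phi\backslash\HH^*\simeq C$ for a subgroup $\Phi\subset\Gamma$ of index $d$, and it uniformizes $C^\circ$ with weights $b/r$.
\end{theorem}

\begin{proof}
(c) $\Leftrightarrow$ (d). Where $b=1$, $r$ is automatically a multiple of $b$. So by Lemma \ref{ratio}, (d) says that everywhere on $C^\circ$, $r$ is a multiple or a divisor of $b$ but not a proper multiple. This is (c).

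\smallskip
(a) or (b) $\Rightarrow$ (c). In either case there are a holomorphic map $z:\HH\to C$ and a solution ratio $\sigma$ such that, off a finite set, every branch of $\sigma$ takes values in $\HH$ and satisfies $z\circ\sigma=\mathrm{id}$. In case (b), take $\sigma=\tau$ and use analytic continuation.

Near $c\in C^\circ$, Lemma \ref{ratio} gives $\sigma=g(u^{r/b})$ for a M\"obius transformation $g$. Putting $u=s^b$, we get
$$u\bigl(z(g(s^r))\bigr)=s^b\qquad(0<|s|<\varepsilon).$$
The points $g(s^r)$ lie in $\HH$ and fill a punctured neighborhood of $g(0)$. Since $\PP^1\setminus\HH$ has no isolated points, $g(0)\in\HH$. Thus $z$ is holomorphic at $g(0)$, with value $c$ and some local degree $m$. Comparing orders of vanishing gives $mr=b$.

\smallskip
(c) $\Rightarrow$ (b). Call a holomorphic map $z$ from a domain in $\HH$ to $C$ a {\em root} if $\cH\circ z=H$. Fix $w_0\in\HH$. At each point $c$ over $H(w_0)$, equation \eqref{local} factors:
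\begin{equation}\label{split}
u^r-v^b=\prod_{\zeta^r=1}\bigl(u-\zeta v^{b/r}\bigr).
\end{equation}
On a small disc about $w_0$ this gives $\sum_c r(c)=d$ distinct roots, whose values at each $w$ make up the whole fiber $\cH^{-1}(H(w))$. By the identity theorem, any germ of a root at a point of this disc belongs to exactly one of them. Germs of roots therefore continue along every path in $\HH$. By the monodromy theorem there are exactly $d$ global roots $z_1,\dots,z_d:\HH\to C^\circ$, and every germ extends to one of them. The mirror map is a germ of a root, because $\cH=H\circ\tau$. Say it extends to $z_1$.

\smallskip
(c) $\Rightarrow$ (a). The group $\Gamma$ permutes the global roots by composition. We claim:
\begin{equation}\label{claim}
z_i(w_0)=z_j(w_1)\quad\Longrightarrow\quad \gamma w_0=w_1\ \text{ and }\ z_j\circ\gamma=z_i\ \text{ for some }\gamma\in\Gamma .
\end{equation}
Indeed, applying $\cH$ gives $H(w_0)=H(w_1)$, so $w_1=\gamma w_0$ for some $\gamma\in\Gamma$. The roots $z_i$ and $z_j\circ\gamma$ agree at $w_0$, so they come from factors of the same product \eqref{split}. The rotations $v\mapsto\eta v$, $\eta^b=1$, permute these factors transitively. Multiplying $\gamma$ on the right by one of them proves \eqref{claim}.

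The open sets $z_i(\HH)$ cover the connected surface $C^\circ$, and by \eqref{claim} any two are equal or disjoint. So each is all of $C^\circ$, and \eqref{claim} shows that $\Gamma$ is transitive on the roots. The stabilizer $\Phi$ of $z_1$ thus has index $d$. By \eqref{claim} with $i=j=1$, the fibers of $z_1$ are the orbits of $\Phi$. Hence $z_1$ induces an isomorphism $\Phi\backslash\HH\simeq C^\circ$. Its multivalued inverse is $\tau$, and its local degrees are $b/r$ by \eqref{split}. This proves (a). Finally, an isomorphism between finitely punctured compact Riemann surfaces extends over the punctures, so $\Phi\backslash\HH^*\simeq C$.
\end{proof}

\begin{remark}\label{accessory}
Exponents alone cannot give (c) $\Rightarrow$ (a). Let $y''=Qy$ uniformize $\PP^1\setminus\{0,1,a,\infty\}$. Adding $\beta/\bigl(t(t-1)(t-a)\bigr)$ to $Q$ changes no exponent, but the new equation uniformizes only for $\beta=0$, by uniqueness of the universal cover. This is the classical accessory parameter; see \cite{Kra}. So the sufficiency half of \cite[Lemma 3.19]{Dor1} needs a further hypothesis. The proof of \cite[Theorem 5.19]{Dor1} ends by asserting that the required global properties are inherited from the modular curve. The factorization \eqref{split} proves this, and leaves nothing for the exponent test to do.
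\end{remark}

\section{Elliptic curve case}
\label{ell}

Consider a Weierstrass elliptic surface over $C$ with nonconstant functional invariant $\mathcal{J}$. Its periods are $\omega_0$ and $\omega_0\tau$, where $\tau$ is a period map for $PSL(2,\ZZ)$, and $\mathcal{J}=J\circ\tau$ with $J=j/1728$.

\begin{theorem}[{\cite[Theorem 4.9]{Dor1}}]
The Picard-Fuchs equation, in projective normal form, orbifold uniformizes exactly when it has no apparent singularities, every zero of $\mathcal{J}$ has order $1$ or a multiple of $3$, and every zero of $\mathcal{J}-1$ has order $1$ or a multiple of $2$.
\end{theorem}

\begin{proof}
The Wronskian of the periods is $\omega_0^2\tau'$. Dividing by its square root gives \eqref{basis}, so the projective normal form is $\Lambda_\tau$. The elliptic points $J=0$ and $J=1$ have orders $3$ and $2$. Apply (a) $\Leftrightarrow$ (d) of Theorem \ref{criterion}.
\end{proof}

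\section{$M_n$-polarized K3 surface case}
\label{K3}

It remains to identify the square root of the K3 Picard-Fuchs equation with $\Lambda_\tau$. We do so by writing down the periods.

\subsection{Periods of $M_n$-polarized K3 surfaces}

Let $U$ be the hyperbolic plane and $M_n=U\perp(-E_8)\perp(-E_8)\perp\langle-2n\rangle$. Its orthogonal complement in the K3 lattice is $N=U\perp\langle2n\rangle$. Take a basis $e,f,h$ of $N$ with $(e,f)=1$, $(h,h)=2n$, and all other products zero.

The holomorphic two-form of a marked $M_n$-polarized K3 surface has a class $\omega\in N\otimes\CC$ with $(\omega,\omega)=0$ and $(\omega,\overline\omega)>0$. The coefficient $\Omega_0$ of $f$ is nonzero, since otherwise the first relation would force $\omega\in\CC e$, contradicting the second. The two relations then become
\begin{equation}\label{periods}
\omega=\Omega_0\,(f+\tau h-n\tau^2e),\qquad \operatorname{Im}\tau\neq0 .
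\end{equation}
Let $\Gamma_0(n)^*$ be the group generated by $\Gamma_0(n)$ and $\tau\mapsto-1/(n\tau)$, and let $X_0(n)^*$ be its modular curve.

\begin{theorem}[{\cite[Proposition 3.3 and Theorem 7.1]{Dol}}]\label{dol}
The isometries of the K3 lattice which fix $M_n$ pointwise and preserve the half plane $\operatorname{Im}\tau>0$ act on it as $\Gamma_0(n)^*$.
\end{theorem}

Now take a family of $M_n$-polarized K3 surfaces over $C$, smooth over $B$. We assume that its period point is nonconstant, as it must be for the Picard-Fuchs equation to have order three. Replacing $h$ by $-h$ if necessary, we have $\operatorname{Im}\tau>0$ on one branch, and hence on all branches by continuity. Monodromy fixes $M_n$ pointwise, so $\tau$ is a period map for $\Gamma_0(n)^*$ by Theorem \ref{dol}. When this group has genus zero, with Hauptmodul $H_n$, the function $\cH_n=H_n\circ\tau$ is Doran's generalized functional invariant.

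\subsection{The square root of the Picard-Fuchs equation}

The {\em symmetric square} of $y''=Qy$ is the equation $Y'''=4QY'+2Q'Y$ satisfied by products of two solutions. It determines $Q$, and $y''=Qy$ is called its {\em square root}.

\begin{lemma}\label{square}
The projective normal form of the Picard-Fuchs equation of the family has square root $\Lambda_\tau$.
\end{lemma}

\begin{proof}
By \eqref{periods}, the space spanned by the periods has basis $\Omega_0,\ \Omega_0\tau,\ \Omega_0\tau^2$, with Wronskian $2(\Omega_0\tau')^3$. Dividing this basis by $\Omega_0\tau'$ gives $y_0^2,\ y_0y_1,\ y_1^2$.
\end{proof}

\subsection{Modularity}

The elements of $\Gamma_0(n)^*$ have traces in $\ZZ\cup\sqrt n\,\ZZ$. An elliptic element thus has squared trace $0$, $1$, $2$ or $3$, and order $2$, $3$, $4$ or $6$ respectively.

\begin{theorem}[{\cite[Theorem 5.19]{Dor1}}]\label{main}
Suppose $\Gamma_0(n)^*$ has genus zero. For a family of $M_n$-polarized K3 surfaces over $C$ as above, let $\Lambda$ be the square root of the projective normal form of its Picard-Fuchs equation. Then $\Lambda$ orbifold uniformizes a Zariski open subset of $C$ if and only if
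\begin{enumerate}
\item $\Lambda$ has no apparent singularities, and
\item for every elliptic point $p\in X_0(n)^*$, each zero of $\cH_n-p$ has an order listed in Table \ref{orders}.
\end{enumerate}
When $C=\PP^1$, these conditions hold if and only if the mirror map is a Hauptmodul. Its group is then a subgroup of index $\deg\cH_n$ in $\Gamma_0(n)^*$.
\end{theorem}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|l|}
\hline
Order of $p$ & Order of a zero of $\cH_n-p$ \\ \hline
$2$ & $1$, or a multiple of $2$ \\
$3$ & $1$, or a multiple of $3$ \\
$4$ & $1$, $2$, or a multiple of $4$ \\
$6$ & $1$, $2$, $3$, or a multiple of $6$ \\ \hline
\end{tabular}
\end{center}
\caption{Permitted orders over elliptic points}
\label{orders}
\end{table}

\begin{proof}
By Lemma \ref{square}, $\Lambda=\Lambda_\tau$. The row of the table for order $b$ lists the divisors and multiples of $b$. So (1) and (2) together are condition (d) of Theorem \ref{criterion}, which is equivalent to (a). When $C=\PP^1$, the last assertion of that theorem says that the mirror map is a Hauptmodul for $\Phi$. Conversely, a mirror map which is a Hauptmodul satisfies (b).
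\end{proof}

The table in \cite{Dor1} has entries such as ``$\equiv0\bmod2$ or $=1\bmod2$''. We have read the sign $=$ as equality, in agreement with the elliptic curve case. The next example shows that the statement would be false if it were read as a congruence.

\begin{example}
The resolved quartics
$$\mu x_0^4+x_1x_2x_3(x_1+x_2+x_3-x_0)=0$$
form an $M_2$-polarized family. The parameter $\mu$ is a coordinate on $X_0(2)^*$, with the cusp at $0$ and elliptic points of orders $2$ and $4$ at $1/256$ and $\infty$ \cite[\S2.1]{DHNT}. Make the base change $1/(256\mu)=1+t^k$. It is unramified except over the cusp and at $t=0$, where $r=k$ and $b=2$. So $\Lambda$ uniformizes exactly when $k=1$ or $2$. For $k=3$ it does not, although it has no apparent singularities and $r\equiv1\bmod b$ over both elliptic points.
\end{example}

\section{Generalizations}
\label{gen}

The base $C$ has had arbitrary genus throughout. The genus of $\Gamma$ mattered only in Lemma \ref{rational}, where $H$ was treated as a function. If $X$ has higher genus, the same proof shows that $\varphi\circ\cH$ is meromorphic on $C$ for every meromorphic function $\varphi$ on $X$. Applying this to the affine coordinates of a projective embedding of $X$ extends $\cH$ to a holomorphic map $C\to X$. The rest of \S\ref{unif} is unchanged. Theorem \ref{main} therefore holds for every $n$, with orders of zeros read as local degrees.

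Condition (b) of Theorem \ref{criterion} also sharpens the modularity statement. For a family over $\PP^1$, if the mirror map merely continues to a meromorphic function on $\HH$, with no invariance assumed, then it is a Hauptmodul.

\end{document}
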